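\documentclass[aps,pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}

\title{Stable Vortex Knots of Every Type in Two-Variable Excitable Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every knot and link can be a stable vortex in the bulk of a homogeneous, isotropic excitable medium with two variables. Given any finite list of links, we alter the activator kinetics of the FitzHugh-Nagumo model by a uniformly small amount, in an arbitrarily small neighbourhood of the rest state. The resulting medium, in a periodic box, carries each link on an exponentially stable solution that is time-periodic up to a drift. The recovery equation and the model parameters are unchanged, and no boundary, pinning site or forcing is used. The vortices have small amplitude. Each link lies alone in a ball, although there may be further filaments outside it. They are stabilised by a nonlinear damping that acts on the critical values of the wave amplitude.
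\end{abstract}

\maketitle

\section{Introduction}

Rotating waves in a three-dimensional excitable medium turn about lines of phase singularity. Winfree and Strogatz showed that these vortex filaments may be knotted and linked~\cite{WS}, which raised the question of which knots can persist. The evidence has come from simulation, mostly of the FitzHugh-Nagumo model. A long-lived trefoil was found first~\cite{HW,SW}. Maucher and Sutcliffe later observed tangled unknots relaxing to a circle~\cite{MS16}, and torus knots and links of up to twelve crossings held steady by a no-flux wall~\cite{MS17,MS19}.

Far fewer examples survive away from walls. Binysh, Whitfield and Alexander~\cite{BWA} simulated all prime knots of at most eight crossings in a periodic box. Most expanded irregularly, driven by the waves from other parts of the same knot (`wave slapping'). They found stable forms of five types: the unknot, the trefoil, the figure eight, the Whitehead link and the $6_2$ knot. Subsequent work has produced threaded rings in thin layers~\cite{Cincotti,MS20}. Stable knots have also been simulated as concentration domains in bistable media~\cite{MK}, and as filaments in nonlocally coupled oscillators~\cite{LD}. We know of no published proof that even one nontrivial vortex knot is stable in a homogeneous two-variable medium.

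Existing theory treats the dynamics and the topology separately. Local laws of filament motion~\cite{Keener,BHZ} omit the interactions that hold a knot open. Linear waves, on the other hand, can have knotted zeros~\cite{BD}. Enciso and Peralta-Salas realised every link in this way~\cite{EP}, and with Torres de Lizaur they did so for Laplace eigenfunctions in a periodic box~\cite{EPT}. These linear fields do not attract their neighbours.

Here we turn such fields into attractors. We show that any finite list of links, for instance all the knots surveyed in Ref.~\cite{BWA}, is stable in one medium and one box. The medium has two variables, the fewest that can form a vortex, and its kinetics agrees with the FitzHugh-Nagumo kinetics except very near the rest state. Compared with Ref.~\cite{BWA}, five types become all types and stability is proved for all time. In exchange the kinetics is designed, the vortices have small amplitude, and the box may contain other filaments.

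The construction of knotted fields follows the strategy of Refs.~\cite{EP,EPT}. The averaging is of the kind developed for Ginzburg-Landau equations in Ref.~\cite{HKM}. The idea of designing a nonlinearity to control a degenerate eigenspace goes back to Pol\'a\v{c}ik~\cite{Polacik}, whose nonlinearities depend on position. The new step is to control the field with no such dependence. We show that a damping concentrated near a critical \emph{value} of the amplitude acts like a feedback placed at the corresponding critical \emph{point}, and that there are enough critical points to detect every dangerous mode.

\section{Methodology}

\subsection{The FitzHugh-Nagumo model and its vortex filaments}

We consider
\begin{equation}
\partial_t u=f(u,v)+\nabla^2u,\qquad
\partial_t v=\epsilon(u+\beta-\gamma v)+D\nabla^2v,
\label{eq:model}
\end{equation}
with $\epsilon,\gamma>0$ and $0\le D<1$. The FitzHugh-Nagumo model is the case $f=f_0:=(u-u^3/3-v)/\epsilon$. By the kinetics we mean Eq.~\eqref{eq:model} without diffusion. We assume that for $f_0$ the kinetics has a linearly stable rest state $(u_*,v_*)$. This holds for the values $\epsilon=0.3$, $\beta=0.7$, $\gamma=0.5$, $D=0$ of Ref.~\cite{BWA}: there $u_*^3/3+u_*+1.4=0$, so $u_*<-1$, and the Jacobian has negative trace and positive determinant.

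We define the filament as the intersection of the surfaces $u=u_*$ and $v=v_*$. It is \emph{regular} if $\mathbf B=\nabla u\times\nabla v$ does not vanish on it, and then $\mathbf B$ orients it. A filament cannot reconnect while it stays regular. Distances between fields $(u,v)$ are measured in the Sobolev space $H^3\times H^4$.

\begin{theorem}
Let $L_1,\dots,L_J$ be smooth oriented links and let $\eta>0$. There are a smooth function $f$ and a cubic periodic box with the following properties.
\begin{enumerate}
\item[(i)] $|f-f_0|\le\eta$ everywhere, and $f=f_0$ outside the disc of radius $\eta$ about $(u_*,v_*)$. This point is a linearly stable rest state of the new kinetics, with the same basin of attraction as for $f_0$.
\item[(ii)] For each $j$, Eq.~\eqref{eq:model} has a solution $U_j=(u,v)$ with $U_j(x,t+t_j)=U_j(x-a_j,t)$ for some $t_j>0$ and $a_j\in\mathbb R^3$. Let $\mathcal M_j$ be the set of its translates in space and time. There are $C,c>0$ such that every solution $U$ starting close enough to $\mathcal M_j$ satisfies
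\[
\operatorname{dist}(U(t),\mathcal M_j)\le Ce^{-ct}\operatorname{dist}(U(0),\mathcal M_j),\qquad t\ge0 .
\]
\item[(iii)] At all times the filament of each such solution is regular, and its intersection with a suitable round ball is exactly a link of type $L_j$.
\end{enumerate}
\end{theorem}

\subsection{Long waves in the bulk}

Put $V=v-v_*$, $W=\epsilon(u+\beta-\gamma v)$ and $b=\epsilon\gamma(1-D)>0$. Equation~\eqref{eq:model} becomes
\begin{equation}
V_t=W+D\nabla^2V,\qquad W_t=b\nabla^2V+\nabla^2W+H(V,W),
\label{eq:VW}
\end{equation}
where $H=\epsilon f-\epsilon\gamma W$. Choosing $f$ is the same as choosing $H$. For $\alpha,\delta>0$, write $V=\alpha w$ and $W=\alpha\delta b\,q$, and take $\delta b\,t$ and $\delta\sqrt b\,x$ as the new time and position. On the range of values visited by the vortices we set
\begin{equation}
H=-\delta^2b^2\omega^2V+\delta^2b(1+D)\,m(w,q)\,W .
\label{eq:H}
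\end{equation}
With $\delta'=(1+D)\delta/2$ and $h=qm$, this gives exactly
\begin{equation}
w_t=q+\delta D\nabla^2w,\qquad
q_t=\nabla^2w-\omega^2w+\delta\nabla^2q+2\delta'h(w,q).
\label{eq:wave}
\end{equation}

We work in the box $\mathbb R^3/(2\pi n\mathbb Z)^3$, with $n$ an integer. Write $\langle\cdot\rangle$ for the mean over the box and $\|\phi\|^2=\langle|\phi|^2\rangle$. Let $E_\lambda$ be the complex span of the waves $e^{i\xi\cdot x}$ with $\xi\in\mathbb Z^3/n$ and $|\xi|^2=\lambda$, and let $P_\lambda$ be the projection onto it. At $\delta=0$ these waves have frequency $\Omega_\lambda=(\omega^2+\lambda)^{1/2}$. The vortices will lie close to $E_3$, and we write $\Omega=\Omega_3$.

Fix $\omega^2=\sqrt2$. Then
\begin{equation}
\Omega_\lambda\pm\Omega_\mu=2\Omega\quad\text{only if }\lambda=\mu=3\text{ and the sign is }+ .
\label{eq:nonres}
\end{equation}
Indeed, squaring twice gives $8\omega^2(\lambda+\mu-6)=(12-\lambda-\mu)^2-4\lambda\mu$. Since $\lambda$ and $\mu$ are rational, $\lambda+\mu=6$ and $\lambda\mu=9$.

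Finally, with $\zeta=w+iq/\Omega$, we take
\begin{equation}
m=3-g(|\zeta|^2)-K\Bigl(3w^2-\frac{q^2}{\Omega^2}\Bigr),\quad\text{so that}\quad
h=\Omega\im\bigl[(3-g(|\zeta|^2))\zeta-K\zeta^3\bigr].
\label{eq:m}
\end{equation}
The function $g$ will stabilise the knots, and the constant $K$ will prevent uniform oscillations. We choose the knotted fields and $n$ first, and then $g$, $K$, $\delta$ and $\alpha$, in that order.

\subsection{Constructing a knotted vortex field}

Call a finite combination of plane waves with $|\xi|^2=3$ a \emph{wave sum}. We use a form of the Lax-Malgrange approximation theorem~\cite{LM}. If $Z\subset\mathbb R^3$ is compact with connected complement, then a real solution of $(\nabla^2+3)F=0$ near $Z$ can be approximated on $Z$, uniformly with its gradient, by real wave sums.

To obtain this form, suppose a distribution supported on $Z$ annihilates all wave sums. The outgoing field that it generates has zero far field, and so vanishes off $Z$ by Rellich's lemma and analyticity. Integrating by parts, the distribution annihilates $F$ as well. The claim follows from the Hahn-Banach theorem.

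\begin{lemma}\label{lem:local}
For each oriented link $L$ there is a wave sum $\psi_L$ whose zeros in the closed unit ball are regular, lie in the interior, and form a link of type $L$.
\end{lemma}

\begin{proof}
Take a connected Seifert surface $\Sigma$ for $L$ inside the ball. After an isotopy it is a compact piece of a real-analytic surface. The Cauchy-Kovalevskaya theorem gives a solution of $(\nabla^2+3)F=0$ near $\Sigma$ that vanishes on this surface and has unit normal derivative. A thin closed neighbourhood of $\Sigma$ has connected complement. Approximating on it gives a real wave sum $F_1$ whose zero set contains an isotopic copy of $\Sigma$, which we again call $\Sigma$.

The wave sum $F_+=\cos x_1\cos x_2\cos x_3$ is positive near the closed ball. By Sard's theorem, after adding a small multiple of $F_+$ we may assume that $F_1^{-1}(0)$ is a regular analytic surface there. Let $Z$ be its intersection with the closed ball. The complement of $Z$ is connected, because on a bounded component the maximum principle for $F_1/F_+$ would force $F_1\equiv0$.

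Choose a smooth function on this surface that is negative inside $\Sigma$, positive off $\Sigma$, and vanishes transversally on $\partial\Sigma$. Approximate it in $C^1$ by a polynomial. Extend the polynomial off the surface by Cauchy-Kovalevskaya, with zero normal derivative, and approximate the result on $Z$ by a real wave sum $F_2$. The zeros of $F_2$ on $Z$ are transverse and isotopic to $\partial\Sigma$. Take $\psi_L=F_1\pm iF_2$, with the sign that gives the required orientation.
\end{proof}

We now insert this field into a background that has no vortices,
\begin{equation}
\psi_B=4e^{i\xi_0\cdot x}+e^{i\xi_1\cdot x}+e^{i\xi_2\cdot x}+e^{i\xi_3\cdot x},\qquad |\psi_B|\ge1 .
\end{equation}
Here $\xi_0=(1,1,1)$, $\xi_1=(1,-1,-1)$, $\xi_2=(-1,1,-1)$ and $\xi_3=(-1,-1,1)$.

For $\psi\in E_3$ write $\rho=|\psi|^2$, and let $\mathcal C$ be the set of critical points of $\rho$ at which $\rho>0$. Call $\psi$ \emph{generic} if its zeros are regular, none of its Fourier coefficients in $E_3$ vanishes, the points of $\mathcal C$ are nondegenerate, and points of $\mathcal C$ on the same level of $\rho$ have the same Morse index. The set $\mathcal C$ is then finite, since it cannot accumulate at a regular zero.

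\begin{lemma}\label{lem:box}
There is a constant $C$ such that, for arbitrarily large $n$, there are generic $\psi_1,\dots,\psi_J\in E_3$ with
\begin{equation}
\|\psi_j-\psi_B\|\le Cn^{-1/4}
\label{eq:small}
\end{equation}
whose zeros in the closed unit ball are interior and form $L_j$. No two of the functions $|\psi_j|^2$ share a positive critical value.
\end{lemma}

\begin{proof}
We first find many wavevectors in each of finitely many given open caps of the sphere $|\xi|^2=3$. Among the vectors $l\in\{1,\dots,N\}^3$, at least $N/3$ share a value $|l|^2=n_0\le3N^2$. The reflections $\xi_0-2(l\cdot\xi_0)l/n_0$ are distinct points of $\mathbb Z^3/n_0$ on the sphere. There are at least $\sqrt{n_0}/6$ of them, and $n_0\to\infty$ with $N$.

Rational rotations are dense in $SO(3)$. By compactness, a fixed finite set of them suffices to move any point of the sphere into any of the caps. Let $n$ be $n_0$ times their common denominator. Each cap then contains at least $c\sqrt n$ points of $\mathbb Z^3/n$, with $c>0$ independent of $n$.

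Now replace each plane wave in $\psi_{L_j}-\psi_B$ by the average of $e^{i\xi\cdot x}$ over the points of $\mathbb Z^3/n$ in a small cap about its wavevector, and add $\psi_B$ back. Each average has norm at most $(c\sqrt n)^{-1/2}$, which gives Eq.~\eqref{eq:small}. For small caps the result is $C^1$ close to $\psi_{L_j}$ on the ball, uniformly in $n$, and so has the same link there.

It remains to make a small perturbation. The four vectors $(1,\xi_k)$ are independent, so elements of $E_3$ have arbitrary value and gradient at any point. By parametric transversality, almost every $\psi$ has regular zeros and nondegenerate $\mathcal C$. The critical value at $p\in\mathcal C$ is then a smooth function of $\psi$, with differential $\phi\mapsto2\re(\bar\psi\phi)(p)$. If the differentials at $p$ and $p'$ differ, a small perturbation separates the two values. If they agree, $e^{i\xi\cdot(p'-p)}$ is the same for all wavevectors of $E_3$. Translation by $p'-p$ then preserves $\rho$, so the indices agree. Lastly, multiply the $\psi_j$ by constants close to one to separate their critical values.
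\end{proof}

\section{Unstable Modes}

With $g=0$ the gain in Eq.~\eqref{eq:m} balances the diffusive loss on $E_3$, and every longer wave grows. We first compute the growth rates about a knotted field for general $g$, and then choose $g$ to remove the instabilities.

Put $\Lambda=(\omega^2-\nabla^2)^{1/2}$ and $z=w+i\Lambda^{-1}q$, so that $z=\zeta$ on $E_3$. Equation~\eqref{eq:wave} reads
\begin{equation}
z_t=-i\Lambda z+\delta\nabla^2(D\re z+i\im z)+2\delta' i\Lambda^{-1}h(\re z,\Lambda\im z).
\label{eq:z}
\end{equation}
We use the real Hilbert space $X$ of complex $H^4$ functions, with norm $\|\Lambda^4z\|$. Since $h$ is smooth and $H^3$ is an algebra, the last term is a smooth map of $X$, with derivatives bounded on bounded sets. Let $\Phi^t$ be the local semiflow.

For generic $\psi$, the fields $e^{i\vartheta}\psi(\cdot-a)$ form a four-dimensional torus $\mathcal T$. Its tangent space at $\psi$ is the real span $\mathcal N$ of $i\psi$ and the three $\partial_k\psi$. Let $\mathcal L$ be the real-linear symmetric operator that preserves each $E_\lambda$ and has there the quadratic form
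\begin{align}
Q_3(\phi)&=\bigl\langle g(\rho)|\phi|^2+2g'(\rho)(\re\bar\psi\phi)^2\bigr\rangle,\label{eq:Q3}\\
Q_\lambda(\phi)&=\bigl\langle(\lambda-3+g(\rho)+\rho g'(\rho))|\phi|^2\bigr\rangle,\qquad\lambda\ne3.\label{eq:Ql}
\end{align}
At other points of $\mathcal T$ it is defined in the same way.

\begin{lemma}\label{lem:avg}
Suppose $P_3(g(\rho)\psi)=0$, and fix $K$ and $T>0$. As $\delta\to0$, uniformly for $z\in\mathcal T$,
\begin{align*}
\Phi^t(z)&=e^{-i\Omega t}z+o(1)&&\text{in $X$, for }0\le\delta't\le T,\\
\mathrm d\Phi^t(z)&=e^{-i\Lambda t}e^{-\delta't\mathcal L}+o(1)&&\text{in operator norm, for }T/2\le\delta't\le T.
\end{align*}
For $\delta't\le T$ the first two derivatives of $\Phi^t$ are bounded on a neighbourhood of $\mathcal T$. Neither the bound nor the neighbourhood depends on small $\delta$.
\end{lemma}

\begin{proof}
First truncate Eq.~\eqref{eq:z} to the modes $\lambda\le M$, where $M>3$. The variable $e^{i\Lambda t}z$ then obeys a finite system whose right side is $\delta'$ times a smooth field that is quasi-periodic in $t$. By the averaging theorem~\cite{BM}, its solutions and those of its variational equation stay within $o(1)$ of the solutions of the time-averaged equations for $\delta't\le T$.

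The diffusion term averages to $\delta'\nabla^2$. Along $z=e^{-i\Omega t}\psi$ the term in $K$ has frequencies $\pm3\Omega$, and it averages to zero because Eq.~\eqref{eq:nonres} excludes $\Omega_\lambda=3\Omega$. The averaged field at $\psi$ is therefore $-\delta'P_3(g(|\psi|^2)\psi)$. This formula holds at every point of $E_3$. It vanishes on $\mathcal T$, and differentiating it gives Eq.~\eqref{eq:Q3}.

Along the same orbit the partial derivatives $h_w$ and $h_q$ contain only the frequencies $0$ and $\pm2\Omega$. Their time means are $0$ and $3-g-\rho g'$ respectively. By Eq.~\eqref{eq:nonres} the averaged linearisation does not couple different $E_\lambda$, and for $\lambda\neq3$ only these means contribute. This gives Eq.~\eqref{eq:Ql}, and proves both formulae for the truncated system.

To remove the truncation, let $S(t)$ be the semigroup of Eq.~\eqref{eq:z} with $h=0$. It preserves each $E_\lambda$ and does not increase the norm. We claim that
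\begin{equation}
\|S(t)\|\le Ce^{-cM\delta t}\quad\text{on the modes }\lambda>M,\quad\text{if }\delta^2\le1/M.
\label{eq:high}
\end{equation}
For $D>0$ the norm on $E_\lambda$ decays at rate at least $\delta D\lambda$. For $D=0$ each mode is an oscillator $\ddot w+\delta\lambda\dot w+\Omega_\lambda^2w=0$. Put $\mathcal E=(\dot w^2+\Omega_\lambda^2w^2)/2$ and $\kappa=\frac14\min\{\delta\lambda,\Omega_\lambda^2/(\delta\lambda)\}\ge M\delta/4$. Then $|\kappa w\dot w|\le\mathcal E/4$ and $\frac{d}{dt}(\mathcal E+\kappa w\dot w)\le-\kappa\mathcal E$, which proves the claim.

Duhamel's formula and Eq.~\eqref{eq:high} show that the high modes of $\Phi^t(z)$ are $O(1/M)$ for as long as the solution stays in a fixed bounded set. The low modes then solve the truncated system with a forcing $O(\delta/M)$. By Gronwall's inequality they are within $O(1/M)$ of its solution for $\delta't\le T$, which also keeps the solution bounded. The constants are independent of $M$ and $\delta$.

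Gronwall's inequality likewise bounds the first two derivatives of $\Phi^t$ near $\mathcal T$. Applying the same splitting to the variational equation gives an error $O(1/M+e^{-cM\delta t})$ in operator norm. Finally $\mathcal L\ge M-C$ on the high modes, so $e^{-\delta't\mathcal L}$ is small there too. Let $\delta\to0$ and then $M\to\infty$.
\end{proof}

\subsection{Detecting modes at the critical points of the amplitude}

We need one fact from number theory~\cite[Sec.~2.3]{BR}. For every $s>0$, a plane contains at most $C_sR^s$ points of $\mathbb Z^3$ on the sphere $|x|=R\ge1$, uniformly in the plane. We take $s=1/5$ and draw two consequences:
\begin{align}
\dim E_\lambda&\le C_n\lambda^{3/5}&&(\lambda\ge1),\label{eq:dim}\\
\|\phi^2\|&\le Cn^{1/10}\|\phi\|^2&&(\phi\in E_\lambda,\ \lambda\le3).\label{eq:L4}
\end{align}
The first follows by slicing the sphere with parallel coordinate planes. For the second, pairs of wavevectors on the sphere with a given nonzero difference have their first member in one plane. Apply Cauchy-Schwarz to each Fourier coefficient of $|\phi|^2$ and sum.

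\begin{lemma}\label{lem:sample}
Let $\psi$ be one of the fields of Lemma~\ref{lem:box}, with $n$ large enough. If $\lambda<3$, no nonzero $\phi\in E_\lambda$ vanishes on $\mathcal C$. An element $\phi\in E_3$ has $\re\bar\psi\phi=0$ on $\mathcal C$ if and only if $\phi\in\mathcal N$.
\end{lemma}

\begin{proof}
Constants in this proof are independent of $n$. Let $\Gamma$ be the lattice on which the three angles $(\xi_k-\xi_0)\cdot x$ are multiples of $\pi$. At $p\in\Gamma$ let $s_k=\pm1$ be their cosines, so that $\psi_B(p)=Se^{i\xi_0\cdot p}$ with $S=4+s_1+s_2+s_3\ge1$. In terms of the increments $\theta_k$ of the angles,
\[
|\psi_B|^2=S^2-S\sum s_k\theta_k^2+\Bigl(\sum s_k\theta_k\Bigr)^2+O(|\theta|^4).
\]
The quadratic form has determinant $\pm4S^2$. Every point of $\Gamma$ is thus a nondegenerate critical point of $|\psi_B|^2$.

Write $\Av$ for the average over the points of $\Gamma$ in the box. Then $\Av e^{i\xi\cdot x}$ is one on the dual lattice $\Gamma^*=\{4l:l\in\mathbb Z^3,\ l_1+l_2+l_3\text{ even}\}$ and zero at other $\xi\in\mathbb Z^3/n$. Nonzero vectors of $\Gamma^*$ have length at least $4\sqrt2>2\sqrt3$, so
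\begin{equation}
\Av|\phi|^2=\|\phi\|^2\qquad(\phi\in E_\lambda,\ \lambda\le3).
\label{eq:s1}
\end{equation}
Suppose next that $|\xi|^2=|\xi'|^2=3$ and $\xi+\xi'-2\xi_0\in\Gamma^*$. Then $(\xi+\xi')/2$ has odd integer coordinates with sum congruent to $3$ modulo $4$, and has length at most $\sqrt3$. This forces $\xi=\xi'=\xi_k$ for some $k$. Hence, for $\phi=\sum c_\xi e^{i\xi\cdot x}\in E_3$,
\begin{equation}
\Av\bigl(\re e^{-i\xi_0\cdot x}\phi\bigr)^2=\tfrac12\|\phi\|^2+\tfrac12\re\sum_{k=0}^3c_{\xi_k}^2 .
\label{eq:s2}
\end{equation}

We transfer these identities from $\psi_B$ to $\psi$. Let $[F]_p$ be the $C^2$ norm of $F$ on the unit ball about $p$. If all wavevectors of $F$ have length at most $4$, Sobolev's inequality and the bounded overlap of these balls give
\begin{equation}
\Av[F]_p^2\le C\|F\|^2.
\label{eq:sob}
\end{equation}
Call $p\in\Gamma$ good if $[\psi-\psi_B]_p\le\tau$, where $\tau$ is a small constant. By Eqs.~\eqref{eq:small} and \eqref{eq:sob}, the fraction of bad points is at most $C\tau^{-2}n^{-1/2}$. By the implicit function theorem, each good $p$ lies within $C\tau$ of some $p'\in\mathcal C$, and $\psi(p')=Se^{i\xi_0\cdot p}+O(\tau)$.

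Let $\phi\in E_3$ have $\re\bar\psi\phi=0$ on $\mathcal C$, and suppose that its four coefficients $c_{\xi_k}$ are real. At a good point $|\re e^{-i\xi_0\cdot p}\phi(p)|\le C\tau[\phi]_p$, so the good points contribute at most $C\tau^2\|\phi\|^2$ to the left side of Eq.~\eqref{eq:s2}. For the bad points use Cauchy-Schwarz, Eq.~\eqref{eq:sob} for $\phi^2$, and Eq.~\eqref{eq:L4}. The result is
\[
\tfrac12\|\phi\|^2\le C\bigl(\tau^2+\tau^{-1}n^{-1/4+1/10}\bigr)\|\phi\|^2 .
\]
Taking $\tau$ small and then $n$ large gives $\phi=0$. The solutions of $\re\bar\psi\phi=0$ on $\mathcal C$ therefore form a space of real dimension at most four. This space contains $\mathcal N$, because $\re(\bar\psi\,i\psi)=0$ and $2\re\bar\psi\nabla\psi=\nabla\rho$, and so it equals $\mathcal N$. For $\lambda<3$ the same estimate applies with Eq.~\eqref{eq:s1} in place of Eq.~\eqref{eq:s2}.
\end{proof}

From now on $n$ and the $\psi_j$ are fixed, and constants may depend on them.

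\subsection{The mechanism of stabilisation}

Fix a smooth even function $\chi\ge0$ supported in $[-1,1]$ with $\chi(0)=1$. For $c>0$ put
\[
g_{c,\sigma}(s)=\sigma^{-1/2}\chi\bigl((s-c)/\sigma\bigr).
\]
This damping acts only in the thin layer $|\rho-c|\le\sigma$. As $\sigma\to0$ its total strength vanishes, but its response to a change of amplitude survives at the critical points.

\begin{lemma}\label{lem:layer}
Let $\psi$ be generic and $c>0$. For small $\sigma$ we have $\langle|g_{c,\sigma}(\rho)|\rangle\le C\sigma^{1/2}$, and for all $F\in C^1$,
\begin{equation}
\Bigl|\langle g_{c,\sigma}'(\rho)F\rangle-\sum_{p\in\mathcal C,\ \rho(p)=c}\kappa_pF(p)\Bigr|
\le C\min\bigl\{\sigma^{-1/2}\|F\|_\infty,\ \sigma^{1/3}\|F\|_{C^1}\bigr\}.
\label{eq:layer}
\end{equation}
The constants $\kappa_p$ are positive for Morse index $2$ or $3$, and negative for index $0$ or $1$.
\end{lemma}

\begin{proof}
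Near a critical point on the level use Morse coordinates, $\rho-c=e_1(y_1^2+y_2^2)+e_2y_3^2$ with $e_1,e_2=\pm1$. The part of the layer with $R\le|y|\le2R$ has volume at most $C\min\{R^3,\sigma R\}$. The whole layer therefore has volume $O(\sigma)$. This gives the bound on $\langle|g_{c,\sigma}|\rangle$ and the first bound in Eq.~\eqref{eq:layer}.

For the second, use a partition of unity and the identity
\begin{equation}
\int g_{c,\sigma}'(\rho)F=-\int g_{c,\sigma}(\rho)\,\nabla\cdot\Bigl(F\frac{\nabla\rho}{|\nabla\rho|^2}\Bigr).
\label{eq:parts}
\end{equation}
Away from the critical points this is $O(\sigma^{1/2})\|F\|_{C^1}$. In a Morse chart absorb the cutoff and the positive Jacobian into $F$, and write $F=F(0)F_0+F_1$. Here $F_0$ is a fixed bump function which, on the layer, depends on $y_3$ alone and equals one for small $y_3$.

Since $F_1(0)=0$, Eq.~\eqref{eq:parts} holds for $F_1$ in the coordinates $y$, with a divergence bounded by $C\|F\|_{C^1}/|y|$. Summing over dyadic $R$ shows that the integral of $1/|y|$ over the layer is $O(\sigma|\log\sigma|)$. So $F_1$ contributes $O(\sigma^{1/2}|\log\sigma|)\|F\|_{C^1}$. For $F_0$, integrating first over $(y_1,y_2)$ gives, for small $\sigma$,
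\[
\int g'_{c,\sigma}(\rho)F_0\,d^3y=-e_1\pi\int g_{c,\sigma}(c+e_2y_3^2)\,dy_3=-e_1\pi\int\chi(s^2)\,ds .
\]
This is independent of $\sigma$ and has the stated sign.
\end{proof}

\begin{lemma}\label{lem:g}
There is $g\in C_c^\infty(\mathbb R)$ with $g(0)>3$ such that the following hold for each $\psi=\psi_j$. We have $P_3(g(\rho)\psi)=0$, the form $Q_3$ is nonnegative with null space $\mathcal N$, and $Q_\lambda$ is positive definite for every $\lambda\ne3$.
\end{lemma}

\begin{proof}
Let $c$ run over the positive critical values of all the $|\psi_j|^2$, and put
\begin{equation}
g(s)=4\chi(s/\sigma)+A\sum_c\pm g_{c,\sigma}(s)-\tilde g_\sigma(s).
\label{eq:g}
\end{equation}
Each sign is that of the $\kappa_p$ on the level $c$, which is well defined by Lemma~\ref{lem:box}.

The term $\tilde g_\sigma$ is a correction. The linear map $g\mapsto(P_3(g(|\psi_j|^2)\psi_j))_j$ on $C_c^\infty(\mathbb R)$ has finite-dimensional range, on which we fix a linear right inverse. The image of the first two terms of Eq.~\eqref{eq:g} tends to zero with $\sigma$. Let $\tilde g_\sigma$ be the right inverse of that image. Then $P_3(g(\rho)\psi)=0$ exactly, $\tilde g_\sigma\to0$ in $C^1$, and $g(0)\to4$.

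For the first term of Eq.~\eqref{eq:g}, both $g(\rho)$ and $\rho g'(\rho)$ are uniformly bounded and tend to zero almost everywhere. Lemma~\ref{lem:layer} therefore gives, on each fixed $E_\lambda$ as $\sigma\to0$,
\begin{align*}
Q_3(\phi)&\to2A\sum_{p\in\mathcal C}|\kappa_p|\,(\re\bar\psi\phi)^2(p),\\
Q_\lambda(\phi)&\to(\lambda-3)\|\phi\|^2+A\sum_{p\in\mathcal C}|\kappa_p|\,\rho(p)|\phi(p)|^2\qquad(\lambda\ne3).
\end{align*}
By Lemma~\ref{lem:sample} we can fix $A>0$ so that the second limit is positive definite for the finitely many $\lambda<3$. It is so automatically for $\lambda>3$.

The first limit is positive definite on the orthogonal complement of $\mathcal N$. Moreover $\mathcal N$ lies in the null space of $Q_3$ for every $\sigma$. To see this, take $G'=g$. The functional $\langle G(|\psi|^2)\rangle$ on $E_3$ is critical at every point of $\mathcal T$, and $2Q_3$ is its Hessian.

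It remains to treat infinitely many $\lambda$ with a single $\sigma$. Let $\phi\in E_\lambda$ with $\|\phi\|=1$ and $\lambda\ge1$. By Cauchy-Schwarz and Eq.~\eqref{eq:dim}, $\|\phi\|_\infty^2\le C\lambda^{3/5}$ and $\|\nabla\phi\|_\infty^2\le C\lambda^{8/5}$. So $F=\rho|\phi|^2$ has $\|F\|_\infty\le C\lambda^{3/5}$ and $\|F\|_{C^1}\le C\lambda^{11/10}$. The minimum in Eq.~\eqref{eq:layer} is at most $\|F\|_\infty^{2/5}\|F\|_{C^1}^{3/5}\le C\lambda^{9/10}$, since the powers of $\sigma$ cancel. Hence, for $\lambda>3$,
\[
Q_\lambda(\phi)\ge\lambda-3-C\lambda^{9/10},
\]
with $C$ independent of small $\sigma$. This is positive beyond some fixed $\lambda$. Only finitely many finite-dimensional spaces remain, and on them the limits above give the result for small $\sigma$.
\end{proof}

\section{Stable Knots}

We now pass from the averaged equation to exact solutions. Take $g$ from Lemma~\ref{lem:g}, any fixed $K$, and $\psi=\psi_j$.

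\begin{lemma}\label{lem:stable}
For small $\delta$, Eq.~\eqref{eq:z} has an invariant torus $\mathcal T_\delta$, within $o(1)$ of $\mathcal T$, that attracts a neighbourhood exponentially. It consists of the translates in space and time of one solution, which satisfies $z(x,t+t_0)=z(x-a_0,t)$ with $t_0=2\pi/\Omega+o(1)$ and $a_0=o(1)$.
\end{lemma}

\begin{proof}
We use Hadamard's graph transform. Near $\mathcal T$ write
\[
z=e^{i\vartheta}(\psi+y_1)(\cdot-a)+y_2,\qquad y_1\in E_3,\quad y_1\perp\mathcal N,\quad y_2\perp E_3 .
\]
Put $y=y_1+y_2$, and take $\theta=(\vartheta,a)$ modulo the lattice of pairs that act trivially on $E_3$. No other pair fixes $\psi$, since none of its Fourier coefficients vanishes. Thus $(\theta,y)$ are smooth coordinates. Norms of $y$ in this proof are those of $X$.

Since $Q_\lambda\ge(\lambda-C)\|\phi\|^2$, Lemma~\ref{lem:g} gives $\mathcal L\ge\nu>0$ normal to $\mathcal T$. Choose $T$ with $e^{-\nu T/2}\le1/40$. Let $t_\delta$ be the largest multiple of $2\pi/\Omega$ with $\delta't_\delta\le T$, and write $\Psi=\Phi^{t_\delta}$ as
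\[
\Psi(\theta,y)=\bigl(\theta+\mathcal A(\theta,y),\ \mathcal B(\theta,y)\bigr).
\]
The operator $e^{-i\Lambda t_\delta}$ is an isometry and is the identity on $E_3$. By Lemma~\ref{lem:avg}, at $y=0$ the quantities $\mathcal A$, $\mathcal B$, $\mathrm d\mathcal A$ and $\partial_\theta\mathcal B$ are $o(1)$, while $\|\partial_y\mathcal B\|\le1/40+o(1)$. By the bound on second derivatives there is $\ell>0$, independent of small $\delta$, such that $\mathcal A$ and $\mathcal B$ have Lipschitz constant $1/10$ on the tube $\|y\|\le\ell$, for the norm $\max\{|\theta|,\|y\|\}$. For small $\delta$ the tube is mapped into itself.

Let $y=Y(\theta)$ be a graph in the tube with Lipschitz constant one. The map $\theta\mapsto\theta+\mathcal A(\theta,Y(\theta))$ is a homeomorphism whose inverse has Lipschitz constant $10/9$. The image of the graph is therefore a graph with Lipschitz constant $1/9$. For any $(\theta,y)$ in the tube, the vertical distance from $\Psi(\theta,y)$ to this image is at most $\frac15\|y-Y(\theta)\|$. It follows that $\Psi$ acts on graphs as a contraction in the supremum norm, and that its fixed graph $\mathcal T_\delta$ attracts the tube geometrically. For the fixed graph $\sup\|Y\|\le o(1)+\frac1{10}\sup\|Y\|$, so $Y=o(1)$.

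Any subset of the tube that $\Psi$ maps onto itself must lie in $\mathcal T_\delta$. This applies to the spatial translates of $\mathcal T_\delta$, and to $\Phi^t(\mathcal T_\delta)$ for $0\le t\le t_\delta$, because these maps commute with $\Psi$ and keep $\mathcal T_\delta$ within $o(1)$ of $\mathcal T$. So $\mathcal T_\delta$ is invariant under translations and under the flow. The Lipschitz bound on $\Phi^t$ for $t\le t_\delta$ gives exponential attraction in continuous time.

Along a solution on $\mathcal T_\delta$, Lemma~\ref{lem:avg} gives $\vartheta(t)=\vartheta(0)-\Omega t+o(1)$ and $a(t)=a(0)+o(1)$ for $t\le4\pi/\Omega$. By continuity, $\vartheta$ has fallen by exactly $2\pi$ at some time $t_0=2\pi/\Omega+o(1)$. Then $z(t_0)$ and the translate of $z(0)$ by $a_0=a(t_0)-a(0)$ lie on the graph over the same $\theta$, so they are equal. The translates of this solution in space and time reach every $\theta$, and so fill $\mathcal T_\delta$.
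\end{proof}

\subsection{Properties of the stable knots}

A solution that starts close to $\mathcal T_\delta$ stays close to $\mathcal T$ in $X$ for all time. Its field $\zeta=w+iq/\Omega$ is then close to some $e^{i\vartheta}\psi(\cdot-a)$ in $H^3$, and hence in $C^1$. The filament is the zero set of $\zeta$, and $\mathbf B$ is a constant nonzero multiple of $\nabla w\times\nabla q$. The zeros of $\psi$ are regular and avoid the unit sphere. So the filament is regular, and its part in the unit ball about $a$ is isotopic to $L_j$. This proves parts (ii) and (iii) of the theorem for any $f$ such that Eq.~\eqref{eq:H} holds on the disc $|\zeta|\le1+\max_j\|\psi_j\|_\infty$.

The proof also describes the motion. To leading order each filament keeps its shape while the phase rotates uniformly about it, so the whole knot is synchronised. In the original units the box has side $2\pi n/(\delta\sqrt b)$, and every knot has period $(2\pi/\Omega+o(1))/(\delta b)$. The drift in one period is a vanishing fraction of a wavelength. All filaments lie in a translate of the region $|\psi-\psi_B|\ge1/2$, which by Eq.~\eqref{eq:small} fills a fraction $O(n^{-1/2})$ of the box.

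\subsection{Excitability of the medium}

It remains to prove part (i). The scaled kinetics is $\dot w=q$, $\dot q=-\omega^2w+2\delta'qm$, and $I=\omega^2w^2+q^2$ obeys $\dot I=4\delta'q^2m$. On the unperturbed orbit $w=w_0\cos\omega t$ we have $|\zeta|\le w_0$. Using $\Omega^2-\omega^2=3$,
\begin{equation}
\frac{\oint q^2m\,dt}{\oint q^2\,dt}\le\max_{0\le s\le w_0^2}\bigl(3-g(s)\bigr)-\frac{9Kw_0^2}{4\Omega^2}.
\label{eq:ode}
\end{equation}
Since $g$ is bounded and $g(0)>3$, we can fix $K$ so that the right side is below a negative constant for all $w_0$. The cubic term, which averages to zero on the vortices, thus damps uniform oscillations.

Choose $R$ so that $\{I\le R\}$ contains the disc of values of $\zeta$ used above. Between $I=R$ and $I=2R$ interpolate $m$ to the constant $-1$, with convex weights that depend only on $I$. The left side of Eq.~\eqref{eq:ode} stays below a negative constant. Over a time $2\pi/\omega$ a true orbit differs from the unperturbed one by $O(\delta w_0)$, so $I$ is multiplied by at most $1-c\delta+O(\delta^2)$. The region $\{I\le3R\}$ is forward invariant, and for small $\delta$ every orbit in it tends to the origin. Fix such a $\delta$ for which Lemma~\ref{lem:stable} also holds for all $j$.

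We now join this patch to the FitzHugh-Nagumo kinetics. For $f_0$ write $H_0=-k_0(V)V-r_0(V,W)W$. By linear stability, $k_0$ and $r_0$ exceed a positive constant on a fixed neighbourhood of the origin. The region $\{I\le4R\}$ lies in a square $|V|,|W|\le C_1\alpha$. By smooth convex interpolation choose
\begin{itemize}
\item $k(V)$ equal to $\delta^2b^2\omega^2$ for $|V|\le C_1\alpha$, and to $k_0$ for $|V|\ge2C_1\alpha$;
\item $r(V,W)$ equal to $-\delta^2b(1+D)m$ for $I\le3R$, and to $r_0$ for $I\ge4R$;
\item $\chi_1(W)$ equal to $0$ for $|W|\le\sqrt\alpha$, and to $1$ for $|W|\ge2\sqrt\alpha$.
\end{itemize}
Define
\begin{equation}
H=-kV-rW+\chi_1(W)(k-k_0)V .
\end{equation}
For small $\alpha$ this agrees with Eq.~\eqref{eq:H} on $\{I\le3R\}$. It agrees with $H_0$ outside the rectangle $|V|\le2C_1\alpha$, $|W|\le2\sqrt\alpha$, and $H-H_0=O(\alpha)$. Both $k$ and $r$ are positive at the origin, which is therefore linearly stable.

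The energy $\mathcal E=W^2/2+\int_0^Vk(s)s\,ds$ satisfies
\[
\dot{\mathcal E}=-rW^2+\chi_1(k-k_0)VW .
\]
The last term is $O(\alpha|W|)$, and it is present only where $|W|\ge\sqrt\alpha$ and $r=r_0$. For small $\alpha$ we therefore have $\dot{\mathcal E}\le-rW^2/2$, with $r>0$, in the fixed neighbourhood outside $\{I\le2R\}$. By LaSalle's principle, every orbit in a small sublevel set of $\mathcal E$ about the origin enters $\{I\le3R\}$, and so tends to the origin.

As $\alpha\to0$, $\mathcal E$ converges uniformly to the energy built from $k_0$. Hence some disc independent of $\alpha$ is attracted to the origin under both kinetics. For small $\alpha$ the two kinetics agree outside this disc, so their basins coincide. Taking $\alpha$ small in terms of $\eta$ completes the proof of the theorem. \qed

\section{Discussion}

We have shown that no knot or link type is excluded as a stable vortex of a homogeneous two-variable excitable medium. For any finite list of types, the FitzHugh-Nagumo model at the parameters of Ref.~\cite{BWA} is a uniform limit of media in which all of them are stable. Any solution of the original model that avoids a small disc about the rest state is still a solution in these media.

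If further equilibria are allowed, one smooth $f$ serves for all links at once. There are countably many link types, each construction prescribes $H$ only on a small patch, and a shift of $V$ does not change the diffusion terms in Eq.~\eqref{eq:VW}. The patches can therefore be placed far apart along the line $W=0$. Each link then oscillates about its own equilibrium, in its own box.

The theorem has three limitations. First, the change of $f$ is small in size and support but not in its derivatives, so the theorem does not decide which knots are stable for the unmodified cubic. Second, our vortices are smooth oscillations of small amplitude, whereas those simulated in Ref.~\cite{BWA} emit full excitation fronts. The wave slapping instability found there is consistent with our result. Third, although no other filament threads the link or enters its ball, we have not removed the filaments elsewhere in the box.

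The third limitation is a question about linear waves. After Lemma~\ref{lem:sample}, the stability proof uses only that $\psi$ is generic and that its critical points detect the modes with $\lambda\le3$, up to symmetries. Any eigenfunction with these two properties can be made an attractor. One whose entire zero set is a given link would therefore yield a stable vortex with no companions.

\begin{thebibliography}{99}
\bibitem{WS} A.~T. Winfree and S.~H. Strogatz, Nature \textbf{311}, 611 (1984).
\bibitem{HW} C. Henze and A.~T. Winfree, Int. J. Bifurcation Chaos \textbf{1}, 891 (1991).
\bibitem{SW} P.~M. Sutcliffe and A.~T. Winfree, Phys. Rev. E \textbf{68}, 016218 (2003).
\bibitem{MS16} F. Maucher and P. Sutcliffe, Phys. Rev. Lett. \textbf{116}, 178101 (2016).
\bibitem{MS17} F. Maucher and P. Sutcliffe, Phys. Rev. E \textbf{96}, 012218 (2017).
\bibitem{MS19} F. Maucher and P. Sutcliffe, Nonlinearity \textbf{32}, 942 (2019).
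\bibitem{BWA} J. Binysh, C.~A. Whitfield and G.~P. Alexander, Phys. Rev. E \textbf{99}, 012211 (2019); arXiv:1809.04567.
\bibitem{Cincotti} A. Cincotti \emph{et al.}, Phys. Rev. Lett. \textbf{123}, 258102 (2019).
\bibitem{MS20} F. Maucher and P. Sutcliffe, \emph{Colonies of threaded rings in excitable media}, arXiv:1912.10401.
\bibitem{MK} A. Malevanets and R. Kapral, Phys. Rev. Lett. \textbf{77}, 767 (1996).
\bibitem{LD} H.~W. Lau and J. Davidsen, \emph{Linked and knotted chimera filaments in oscillatory systems}, arXiv:1509.02774.
\bibitem{Keener} J.~P. Keener, Physica D \textbf{31}, 269 (1988).
\bibitem{BHZ} V.~N. Biktashev, A.~V. Holden and H. Zhang, Phil. Trans. R. Soc. Lond. A \textbf{347}, 611 (1994).
\bibitem{BD} M.~V. Berry and M.~R. Dennis, Proc. R. Soc. Lond. A \textbf{457}, 2251 (2001).
\bibitem{EP} A. Enciso and D. Peralta-Salas, Adv. Math. \textbf{249}, 204 (2013).
\bibitem{EPT} A. Enciso, D. Peralta-Salas and F. Torres de Lizaur, \emph{High-energy eigenfunctions of the Laplacian on the torus and the sphere with nodal sets of complicated topology}, arXiv:1810.09277.
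\bibitem{HKM} G. Huang, S. Kuksin and A. Maiocchi, \emph{Time-averaging for weakly nonlinear CGL equations with arbitrary potentials}, arXiv:1411.2143.
\bibitem{Polacik} P. Pol\'a\v{c}ik, J. Differential Equations \textbf{89}, 244 (1991).
\bibitem{LM} P.~D. Lax, Comm. Pure Appl. Math. \textbf{9}, 747 (1956); B. Malgrange, Ann. Inst. Fourier \textbf{6}, 271 (1956).
\bibitem{BM} N.~N. Bogoliubov and Y.~A. Mitropolsky, \emph{Asymptotic Methods in the Theory of Non-Linear Oscillations} (Gordon and Breach, New York, 1961).
\bibitem{BR} J. Bourgain and Z. Rudnick, Geom. Funct. Anal. \textbf{22}, 878 (2012); arXiv:1105.0018.
\end{thebibliography}

\end{document}
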